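\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^2}
\newcommand{\K}{{\mathcal K}}
\newcommand{\trho}{\widetilde\rho}
\newcommand{\tih}{\widetilde h}
\newcommand{\hx}{\hat{\mathbf x}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title[Third derivative via Hardy's inequality]{The third derivative of
the atomic density at the nucleus via Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Fournais, M.~Hoffmann-Ostenhof and \O stergaard S\o rensen proved that
the spherically averaged density $\trho$ of an exponentially decaying
atomic eigenfunction is $C^3$ up to the nucleus. They also computed
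$\trho\,'''(0)$ and gave a sharp upper bound for it. We give a short
proof of their theorem, based on Hardy's inequality and an integration
by parts. It uses no pointwise bounds on derivatives of the
eigenfunction, and it needs no decay assumption.
\end{abstract}

\maketitle

\section{Introduction and results}

The one-electron density of an atomic eigenfunction is real analytic
away from the nucleus \cite{Ark}. At the nucleus its spherical average
$\trho$ satisfies the cusp condition $\trho\,'(0)=-Z\trho(0)$, which
goes back to Kato \cite{Kato57} and Steiner \cite{Steiner}. The second
derivative at the nucleus was treated in \cite{AHP}, and the third by
Fournais, M.~Hoffmann-Ostenhof and \O stergaard S\o rensen in
\cite{FHS}. Qian \cite{Qian} obtained the resulting bounds, in a
somewhat sharper form, from an expansion of the eigenfunction at the
nucleus whose validity is assumed.

The proof in \cite{FHS} differentiates the kinetic energy density under
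the integral sign. This requires pointwise limits and integrable
majorants for second derivatives of the eigenfunction. The majorants
come from the sharp regularity theorem of \cite{CMP2}, which identifies
the two-particle and the logarithmic three-particle singularities. We
show that a weighted $L^2$ bound on the second derivatives is enough,
and that this bound follows in a few lines from Hardy's inequality.

We now fix the setting. For $N\ge1$ and $Z>0$ let
\begin{equation}\label{eq:H}
 H_N(Z)=-\Delta+V_{N,Z},\qquad
 V_{N,Z}=-\sum_{j=1}^N\frac{Z}{|x_j|}+\sum_{i<j}\frac1{|x_i-x_j|}.
\end{equation}
This operator is selfadjoint on $W^{2,2}(\R^{3N})$ \cite{Kato51}. We
write $\nabla=(\nabla_1,\dots,\nabla_N)$, and $D^2$ for the Hessian in
all $3N$ variables. Let
\begin{equation}\label{eq:eigen}
 H_N(Z)\psi=E\psi,\qquad \psi\in W^{2,2}(\R^{3N}).
\end{equation}
We take $\psi$ real, since the real and imaginary parts contribute
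additively to all the quantities below. The symbol $(x,\hx_j)$ denotes
the point with $x_j=x$ and remaining coordinates $\hx_j\in\R^{3N-3}$.
Put
\[
 W_j=V_{N,Z}+\frac{Z}{|x_j|}-E,\qquad \varphi_j=e^{Z|x_j|/2}\psi,
\]
and define
\begin{align}
 \trho(r)&=\sum_{j=1}^N\int_{\Sph}\int_{\R^{3N-3}}
   \psi(r\omega,\hx_j)^2\,d\hx_j\,d\omega,\label{eq:rho}\\
 \tih(r)&=\sum_{j=1}^N\int_{\Sph}\int_{\R^{3N-3}}
   \big(|\nabla\psi|^2+W_j\psi^2\big)(r\omega,\hx_j)\,d\hx_j\,d\omega.
   \label{eq:h}
\end{align}
Here $d\omega$ has total mass $4\pi$. In \eqref{eq:h} we take $r>0$,
and $\tih(0)$ means the limit as $r\downarrow0$. Finally, let
\begin{align}
 A&=4\pi\sum_{j=1}^N\int_{\R^{3N-3}}
     |\nabla_j\varphi_j(0,\hx_j)|^2\,d\hx_j,\label{eq:A}\\
 B&=4\pi\sum_{j=1}^N\big\langle\psi(0,\cdot),
     [H_{N-1}(Z-1)-E]\psi(0,\cdot)\big\rangle_{L^2(\R^{3N-3}_{\hx_j})},
     \label{eq:B}\\
 \varepsilon&=\inf\sigma(H_{N-1}(Z))-E.\label{eq:eps}
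\end{align}
As in \cite[(3.6)]{FHS}, the expectation in \eqref{eq:B} is the value
of the quadratic form. The proof will show that $A$ is finite and that
$\psi(0,\cdot)$ lies in the form domain $W^{1,2}(\R^{3N-3})$. For $N=1$
there is no integration over $\hx_j$, and $H_0=0$.

The following is \cite[Theorem 1.2]{FHS}, with the hypothesis of
exponential decay removed.

\begin{thm}\label{thm:main}
Let $\psi$ satisfy \eqref{eq:eigen}. Then $\trho\in C^3([0,\infty))$,
$\tih\in C^1([0,\infty))$, and
\begin{align}
 \trho\,'''(0)
  &=\tih\,'(0)-\frac Z3\big[\,\tih(0)+Z^2\trho(0)\big]\label{eq:main1}\\
  &=-\frac7{12}Z^3\trho(0)-Z\Big(A+\frac53B\Big).\label{eq:main2}
\end{align}
If $\varepsilon\ge0$, then
\begin{equation}\label{eq:main3}
 \trho\,'''(0)\le-\frac Z{12}\big(7Z^2+20\varepsilon\big)\trho(0)
 \le-\frac7{12}Z^3\trho(0).
\end{equation}
\end{thm}

\begin{rem}
For hydrogenic $s$-states one has $A=0$, $B=\varepsilon\trho(0)$ and
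$\varepsilon=Z^2/(4n^2)$, $n=1,2,\dots$. So, as observed in \cite{FHS},
the constants in \eqref{eq:main3} cannot be improved.
\end{rem}

\begin{rem}
We use no earlier result on the density. The proof also gives the cusp
condition and the formula
\[
 \trho\,''(0)=\tfrac56Z^2\trho(0)+\tfrac23(A+B),
\]
and hence the lower bound of \cite[Corollary 1.7]{FHS}. We work with
spherical averages throughout, and do not reprove the auxiliary
statement for fixed $\omega$ in \cite[Proposition 1.6]{FHS}.
\end{rem}

We deduce the theorem from a result on the two functions obtained by
replacing $\psi$ with $\varphi_j$ in \eqref{eq:rho} and \eqref{eq:h}.
These are $\mu(r)=e^{Zr}\trho(r)$ and
\begin{equation}\label{eq:g}
 g(r)=\sum_{j=1}^N\int_{\Sph}\int_{\R^{3N-3}}
   \big(|\nabla\varphi_j|^2+W_j\varphi_j^2\big)(r\omega,\hx_j)
   \,d\hx_j\,d\omega.
\end{equation}

\begin{prop}\label{prop:g}
The functions $\mu$ and $g$ belong to $C^1([0,\infty))$, and
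\begin{equation}\label{eq:g0}
 g(0)=A+B,\qquad g'(0)=\tfrac23ZA.
\end{equation}
Moreover, for $r>0$,
\begin{align}
 \tih(r)&=e^{-Zr}\big(g-\tfrac Z2\mu'+\tfrac{Z^2}4\mu\big)(r),
   \label{eq:hg}\\
 \mu'(r)&=\frac1{r^2}\int_0^r
   \big(2g+Z\mu'-\tfrac{Z^2}2\mu\big)(s)\,s^2\,ds.\label{eq:mu}
\end{align}
\end{prop}

The main point is the behaviour of $g'$ at $r=0$. After an integration
by parts, the second derivatives of $\varphi_j$ enter $g'(r)$ in only
two ways. One is through $\Delta\varphi_j$, which the equation reduces
to lower order terms. The other is through a term bounded by a multiple
of
\[
 \int_{|x_j|<r}\frac{|D^2\varphi_j|^2}{|x_j|^2}.
\]
If this integral is finite, it tends to zero with $r$. Thus no second
derivative has to be evaluated at the nucleus.

Several ingredients are borrowed. The factor $e^{Z|x_j|/2}$ and the
integration of the radial equation are as in \cite{FHS}.
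Differentiation along translations that leave a Coulomb singularity
invariant is the method of \cite{CMP1}; see also \cite{FS}. Hardy
inequalities are the basis of Yserentant's $L^2$ theory of mixed
derivatives of eigenfunctions \cite{Y04,Y11}. The integration by parts
is the flat case of Bochner's formula, familiar from $W^{2,2}$
estimates for the Laplacian \cite[Section 3.1]{Grisvard}.

Section~\ref{sec:thm} derives Theorem~\ref{thm:main} from
Proposition~\ref{prop:g}, and Section~\ref{sec:g} proves the
proposition. Three identities valid for all $W^{2,2}$ functions are
proved in Appendix~\ref{app}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

Put $k=2g+Z\mu'-\frac{Z^2}2\mu$. By Proposition~\ref{prop:g}, $k$ is
continuous on $[0,\infty)$. Hence \eqref{eq:mu} gives $\mu'(0)=0$ and,
for $r>0$,
\begin{equation}\label{eq:mu2}
 \mu''(r)=k(r)-2\int_0^1k(r\sigma)\,\sigma^2\,d\sigma.
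\end{equation}
The right side is continuous up to $r=0$, so $\mu\in C^2([0,\infty))$.
Then $k\in C^1([0,\infty))$, and \eqref{eq:mu2} shows that
$\mu\in C^3([0,\infty))$. By \eqref{eq:mu2} and \eqref{eq:g0},
\begin{align*}
 \mu''(0)&=\tfrac13k(0)=\tfrac23(A+B)-\tfrac16Z^2\trho(0),\\
 \mu'''(0)&=\tfrac12k'(0)=\tfrac23ZA+\tfrac Z2\mu''(0).
\end{align*}
Therefore $\trho=e^{-Zr}\mu\in C^3([0,\infty))$, and
\[
 \trho\,'''(0)=\mu'''(0)-3Z\mu''(0)-Z^3\trho(0)
  =-\tfrac7{12}Z^3\trho(0)-ZA-\tfrac53ZB.
\]
This is \eqref{eq:main2}. Next, \eqref{eq:hg} shows that
$\tih\in C^1([0,\infty))$, with
\begin{align*}
 \tih(0)&=A+B+\tfrac14Z^2\trho(0),\\
 \tih\,'(0)&=-Z\tih(0)+g'(0)-\tfrac Z2\mu''(0)
   =-\tfrac23ZA-\tfrac43ZB-\tfrac16Z^3\trho(0).
\end{align*}
With these values the right sides of \eqref{eq:main1} and
\eqref{eq:main2} agree. Finally, $H_{N-1}(Z-1)\ge H_{N-1}(Z)$ as
quadratic forms, so $B\ge\varepsilon\trho(0)$. Since $A\ge0$,
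\eqref{eq:main3} follows.
\qed

\section{Study of the function $g$}\label{sec:g}

\subsection{Proof of Proposition~\ref{prop:g}}

It is enough to treat one term of each sum over $j$. We take $j=1$, and
in this section $\mu,g,\tih,A,B$ denote the corresponding terms. Write
\[
 x=x_1=r\omega,\quad y=\hx_1,\quad \varphi=\varphi_1,\quad
 \partial_r=\omega\cdot\nabla_1,\quad P=\nabla_1+\dots+\nabla_N,
\]
and split $W=W_1$ as
\begin{equation}\label{eq:split}
 W=W_0+U,\qquad W_0=V_{N-1,Z}(y)-E,\qquad
 U=\sum_{i=2}^N\frac1{|x-x_i|}.
\end{equation}

Hardy's inequality states that
\begin{equation}\label{eq:hardy}
 \int_{\R^3}\frac{|v|^2}{|x|^2}\,dx\le4\int_{\R^3}|\nabla v|^2\,dx,
 \qquad v\in W^{1,2}(\R^3).
\end{equation}
It implies that multiplication by any $|x_i|^{-1}$ or
$|x_i-x_\ell|^{-1}$ is bounded from $W^{1,2}$ to $L^2$. For
$\chi\in C_0^\infty(\R^3)$, the function $\chi(x)e^{Z|x|/2}$ is bounded
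and Lipschitz, and its second derivatives are $O(|x|^{-1})$. Hence
\begin{equation}\label{eq:loc}
 \chi(x)\varphi\in W^{2,2}(\R^{3N})\quad
 \text{for all }\chi\in C_0^\infty(\R^3).
\end{equation}
Since $\Delta|x|=2/|x|$, equation \eqref{eq:eigen} becomes
\begin{equation}\label{eq:phi}
 \Delta\varphi=Z\partial_r\varphi+\big(W-\tfrac{Z^2}4\big)\varphi.
\end{equation}

To give $\varphi$ and $\nabla\varphi$ pointwise values we use a
textbook fact: a $W^{1,2}_{\rm loc}$ solution of
$\Delta u+b\cdot\nabla u+cu=0$, with $b$ and $c$ locally bounded, is
$C^1$ \cite[Section 8.11]{GT}. Thus $\varphi$ is $C^1$ on the open set
$\Omega$ where none of the denominators in $W$ vanishes. For every
$x\in\R^3$, including $x=0$, we have $(x,y)\in\Omega$ for almost all
$y$.

For a function $f$ on $\R^{3N}$, let $f[r]$ be the function
$(\omega,y)\mapsto f(r\omega,y)$. Let $\K=L^2(\Sph\times\R^{3N-3})$,
and write
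\[
 \langle f_1,f_2\rangle_r=\langle f_1[r],f_2[r]\rangle_\K,\qquad
 \|f\|_r=\|f[r]\|_\K.
\]
Vector valued functions are treated componentwise. In polar
coordinates,
\begin{equation}\label{eq:polar}
 \int_0^R\|f\|_r^2\,dr=\int_{|x|<R}\frac{|f|^2}{|x|^2}\,dx\,dy.
\end{equation}

We need two lemmas, which are proved in the next two subsections.

\begin{lemma}\label{lem:hess}
For every $R>0$,
\[
 \int_{|x|<R}\frac{|D^2\varphi|^2}{|x|^2}\,dx\,dy<\infty.
\]
\end{lemma}

\begin{lemma}\label{lem:cont}
If $f$ is one of $\varphi$, $\nabla\varphi$, $W_0\varphi$, $U\varphi$,
then $r\mapsto f[r]$ is continuous from $[0,\infty)$ to $\K$. The map
$r\mapsto\varphi[r]$ is $C^1$, with derivative
$(\partial_r\varphi)[r]=\omega\cdot(\nabla_1\varphi)[r]$. Moreover,
$\varphi(0,\cdot)\in W^{1,2}(\R^{3N-3})$.
\end{lemma}

In the present notation,
\[
 \mu(r)=\|\varphi\|_r^2,\qquad
 g(r)=\|\nabla\varphi\|_r^2+\langle\varphi,W\varphi\rangle_r.
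\]
By Lemma~\ref{lem:cont}, $g$ is continuous and $\mu$ is $C^1$ on
$[0,\infty)$, with $\mu'=2\langle\varphi,\partial_r\varphi\rangle_r$.
Since $\varphi(0,\cdot)=\psi(0,\cdot)$ and
$W(0,y)=V_{N-1,Z-1}(y)-E$, we have $g(0)=A+B$. Formula \eqref{eq:hg}
follows from
\[
 |\nabla\psi|^2=e^{-Zr}\big(|\nabla\varphi|^2
   -Z\varphi\,\partial_r\varphi+\tfrac{Z^2}4\varphi^2\big).
\]

By \eqref{eq:loc}, with $\chi=1$ on an arbitrarily large ball, the
identities of Lemma~\ref{lem:id} hold for $f=\varphi$. Inserting
\eqref{eq:phi} into \eqref{eq:id1} gives \eqref{eq:mu}. Adding
\eqref{eq:id2} and \eqref{eq:id3}, and using \eqref{eq:phi} again, we
get
\begin{equation}\label{eq:gprime}
\begin{split}
 \tfrac12g'(r)={}&Z\|\partial_r\varphi\|_r^2
   +\big\langle(W+W_0-\tfrac{Z^2}4)\varphi,\partial_r\varphi\big\rangle_r
   +\langle U\varphi,\omega\cdot P\varphi\rangle_r\\
  &+\frac1{r^2}\int_{|x|<r}
     \big(|D^2\varphi|^2-(\Delta\varphi)^2\big)\,dx\,dy
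\end{split}
\end{equation}
in the sense of distributions on $(0,\infty)$.

The first three terms on the right are continuous on $[0,\infty)$ by
Lemma~\ref{lem:cont}. The last term is continuous for $r>0$. Since
$(\Delta\varphi)^2\le3N|D^2\varphi|^2$, its modulus is at most
\[
 3N\int_{|x|<r}\frac{|D^2\varphi|^2}{|x|^2}\,dx\,dy,
\]
which tends to zero as $r\downarrow0$ by Lemma~\ref{lem:hess}. Hence
$g\in C^1([0,\infty))$.

At $r=0$ the second and third terms in \eqref{eq:gprime} vanish,
because their integrands are odd in $\omega$. Using
$\int_{\Sph}(\omega\cdot a)^2\,d\omega=\frac{4\pi}3|a|^2$, we conclude
that
\[
 g'(0)=2Z\int_{\R^{3N-3}}\int_{\Sph}
   \big(\omega\cdot\nabla_1\varphi(0,y)\big)^2\,d\omega\,dy
  =\tfrac23ZA.
\]
This proves the proposition.
\qed

\subsection{Proof of Lemma~\ref{lem:hess}}

For $f\in L^2(\R^{3N})$ we have the two inequalities
\begin{equation}\label{eq:twohardy}
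 \big\||x|^{-1}f\big\|_{L^2}\le2\|\nabla_1f\|_{L^2},\qquad
 \big\||x|^{-1}f\big\|_{L^2}\le2\|Pf\|_{L^2},
\end{equation}
each valid when the derivative on its right side is in $L^2$. The first
is \eqref{eq:hardy} at fixed $y$. The second is the first in the
coordinates $(x,x_2-x,\dots,x_N-x)$, in which $P$ is the gradient with
respect to $x$.

Choose $\chi\in C_0^\infty(\R^3)$ with $\chi(x)=1$ for $|x|\le R$. By
\eqref{eq:phi}, $(1-\Delta)(\chi\varphi)=F_1+F_2$, where
\begin{align*}
 F_1&=\big(1+\tfrac{Z^2}4-W_0\big)\chi\varphi
   -(Z\chi\omega+2\nabla\chi)\cdot\nabla_1\varphi-(\Delta\chi)\varphi,\\
 F_2&=-U\chi\varphi.
\end{align*}
The potential $W_0$ does not depend on $x$, so it commutes with
$\nabla_1$. The potential $U$ is invariant under a common translation
of all electrons, so it commutes with $P$. The first derivatives of
$\omega=x/|x|$ are $O(|x|^{-1})$. Thus, in each term of $\nabla_1F_1$
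and $PF_2$, a Coulomb singularity multiplies at most a first derivative
of $\varphi$. By \eqref{eq:loc} and Hardy's inequality,
\[
 F_1,\ \nabla_1F_1,\ F_2,\ PF_2\in L^2(\R^{3N}).
\]

Let $\partial^2$ be any second order partial derivative on $\R^{3N}$.
The Fourier multiplier $T=\partial^2(1-\Delta)^{-1}$ has norm at most
one on $L^2$, and it commutes with $\nabla_1$ and $P$. We have
$\partial^2(\chi\varphi)=TF_1+TF_2$. Apply the first inequality in
\eqref{eq:twohardy} to $TF_1$ and the second to $TF_2$. This gives
\[
 \big\||x|^{-1}\partial^2(\chi\varphi)\big\|_{L^2}
 \le2\|\nabla_1F_1\|_{L^2}+2\|PF_2\|_{L^2}<\infty,
\]
and the lemma follows.
\qed

\subsection{Proof of Lemma~\ref{lem:cont}}

Let $f$ be $\varphi$ or a component of $\nabla\varphi$. By
\eqref{eq:loc}, the $\K$-valued function $r\mapsto f[r]$ has the weak
derivative $(\partial_rf)[r]$ on $(0,\infty)$. This derivative lies in
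$L^2((0,R);\K)$ for every $R$. Indeed, by \eqref{eq:polar} this follows
from Hardy's inequality if $f=\varphi$, and from Lemma~\ref{lem:hess}
otherwise. Hence $f[r]=\Phi(r)$ for almost all $r$, where
$\Phi:[0,\infty)\to\K$ is absolutely continuous on every interval
$[0,R]$.

In fact $f[r]=\Phi(r)$ for every $r\ge0$. To see this, choose
$r_n\to r$ with $f[r_n]=\Phi(r_n)$. Then $f[r_n]\to\Phi(r)$ in $\K$,
while $f[r_n]\to f[r]$ almost everywhere because $f$ is continuous on
$\Omega$. So $\varphi[r]$ and $(\nabla\varphi)[r]$ are continuous in
$r$. The derivative $\omega\cdot(\nabla_1\varphi)[r]$ of $\varphi[r]$
is then continuous as well.

Since $\nabla_y$ is a closed operator, it follows that
$r\mapsto\varphi[r]$ is continuous from $[0,\infty)$ to
$\K^1=L^2(\Sph;W^{1,2}(\R^{3N-3}))$. In particular,
$\varphi(0,\cdot)\in W^{1,2}(\R^{3N-3})$. By Hardy's inequality, $W_0$
and $U[0]=\sum_{i\ge2}|x_i|^{-1}$ are bounded from $\K^1$ to $\K$. This
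settles the case of $W_0\varphi$. For $U\varphi$, let
\[
 (\tau_rv)(\omega,x_2,\dots,x_N)=v(\omega,x_2-r\omega,\dots,x_N-r\omega).
\]
These translations form a strongly continuous unitary group on both
$\K$ and $\K^1$. Hence
$(U\varphi)[r]=\tau_r\big(U[0]\,\tau_{-r}\varphi[r]\big)$ is continuous
in $r$.
\qed

\appendix

\section{Three identities}\label{app}

We keep the notation of Section~\ref{sec:g}.

\begin{lemma}\label{lem:id}
Let $f\in W^{2,2}(\R^{3N})$ be real. Then, in the sense of
distributions on $(0,\infty)$,
\begin{align}
 \frac12\frac d{dr}\|f\|_r^2
  &=\frac1{r^2}\int_{|x|<r}\big(|\nabla f|^2+f\Delta f\big),
    \label{eq:id1}\\
 \frac12\frac d{dr}\|\nabla f\|_r^2
  &=\langle\Delta f,\partial_rf\rangle_r
    +\frac1{r^2}\int_{|x|<r}\big(|D^2f|^2-(\Delta f)^2\big),
    \label{eq:id2}\\
 \frac12\frac d{dr}\langle f,Wf\rangle_r
  &=\langle W_0f,\partial_rf\rangle_r
    +\langle Uf,\omega\cdot Pf\rangle_r.\label{eq:id3}
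\end{align}
Here $|D^2f|^2$ is the sum of the squares of the entries of $D^2f$.
\end{lemma}

\begin{proof}
Each of the functions differentiated on the left, and each of the right
sides, depends continuously on $f\in W^{2,2}$ as an element of
$L^1_{\rm loc}((0,\infty))$. This follows from the Cauchy--Schwarz and
Hardy inequalities. We may therefore assume that
$f\in C_0^\infty(\R^{3N})$.

The boundary of the cylinder $\{|x|<r\}$ has outer normal $(\omega,0)$
and surface measure $r^2\,d\omega\,dy$. Integrating
\begin{align*}
 \dv\big(\tfrac12\nabla(f^2)\big)&=|\nabla f|^2+f\Delta f,\\
 \dv\big(\tfrac12\nabla|\nabla f|^2-(\Delta f)\nabla f\big)
   &=|D^2f|^2-(\Delta f)^2
\end{align*}
over this cylinder gives \eqref{eq:id1} and \eqref{eq:id2}. For
\eqref{eq:id3}, recall that $W_0$ does not depend on $x$, and translate
$x_2,\dots,x_N$ in the term with $U$:
\[
 \langle f,Uf\rangle_r=\int_{\Sph}\int_{\R^{3N-3}}
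   \sum_{i=2}^N\frac{f(r\omega,x_2+r\omega,\dots,x_N+r\omega)^2}{|x_i|}
   \,dy\,d\omega.
\]
Now differentiate under the integral sign and translate back.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CMP1}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and
T.~\O stergaard S\o rensen, \emph{The electron density is smooth away
from the nuclei}, Comm. Math. Phys. \textbf{228} (2002), 401--415.

\bibitem{Ark}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and
T.~\O stergaard S\o rensen, \emph{Analyticity of the density of
electronic wavefunctions}, Ark. Mat. \textbf{42} (2004), 87--106.

\bibitem{CMP2}
S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and
T.~\O stergaard S\o rensen, \emph{Sharp regularity results for
Coulombic many-electron wave functions}, Comm. Math. Phys. \textbf{255}
(2005), 183--227.

\bibitem{FHS}
S.~Fournais, M.~Hoffmann-Ostenhof, and T.~\O stergaard S\o rensen,
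\emph{Third derivative of the one-electron density at the nucleus},
Ann. Henri Poincar\'e \textbf{9} (2008), 1387--1412. Statements and
numbering refer to the preprint of July 2006, arXiv:math-ph/0607004.

\bibitem{FS}
S.~Fournais and T.~\O stergaard S\o rensen, \emph{Estimates on
derivatives of Coulombic wave functions and their electron densities},
arXiv:1803.03495.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}, Classics in Mathematics, Springer, Berlin,
2001.

\bibitem{Grisvard}
P.~Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman,
Boston, 1985.

\bibitem{AHP}
M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and T.~\O stergaard
S\o rensen, \emph{Electron wavefunctions and densities for atoms},
Ann. Henri Poincar\'e \textbf{2} (2001), 77--100.

\bibitem{Kato51}
T.~Kato, \emph{Fundamental properties of Hamiltonian operators of
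Schr\"odinger type}, Trans. Amer. Math. Soc. \textbf{70} (1951),
195--211.

\bibitem{Kato57}
T.~Kato, \emph{On the eigenfunctions of many-particle systems in
quantum mechanics}, Comm. Pure Appl. Math. \textbf{10} (1957),
151--177.

\bibitem{Qian}
Z.~Qian, \emph{Bounds for the second and the third derivatives of the
electron density at the nucleus}, arXiv:0709.4311.

\bibitem{Steiner}
E.~Steiner, \emph{Charge densities in atoms}, J. Chem. Phys.
\textbf{39} (1963), 2365--2366.

\bibitem{Y04}
H.~Yserentant, \emph{On the regularity of the electronic Schr\"odinger
equation in Hilbert spaces of mixed derivatives}, Numer. Math.
\textbf{98} (2004), 731--759.

\bibitem{Y11}
H.~Yserentant, \emph{The mixed regularity of electronic wave functions
multiplied by explicit correlation factors}, ESAIM Math. Model. Numer.
Anal. \textbf{45} (2011), 803--824.

\end{thebibliography}

\end{document}
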